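\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\piu}{\pi_{\rm u}}
\newcommand{\Piu}{\Pi^{(3)}_{\rm u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rev}{rev}
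\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Every rational number close to one is a uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Piu$ be the set of uniform Tur\'an densities of single $3$-uniform hypergraphs. Lin, Wang, Zhou and Zhou proved that $\Piu$ contains $(r-1)/r$ and $(r-1)^2/r^2$ for all $r\ge2$. Much richer sets of values are known when a family of hypergraphs is forbidden.

In this paper, we prove that $\Piu$ contains every rational number in $[1-10^{-12},1)$. More generally, it contains every algebraic number in this interval that is the largest real root of its minimal polynomial. We also show that these numbers are exactly the palette Lagrangians in the interval. Thus, close to one, every density produced by an optimally weighted finite palette is the uniform Tur\'an density of a single hypergraph.
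\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an densities of graphs and hypergraphs}
The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph (or $k$-graph) $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. For graphs, the possible values are the numbers $(r-1)/r$, by the Erd\H os--Stone--Simonovits theorem. For $k\ge3$ no such description is known, but there has been much recent progress. Liu and Pikhurko~\cite{LP} showed that the Tur\'an densities of possibly infinite families fill an interval ending at $1$. For a single forbidden $k$-graph, Ai, Ding, Liu and Yang~\cite{ADLY} found values of arbitrarily large algebraic degree, and Xiao and Yang~\cite{XY} found values generating any prescribed real number field. Chen and Liu (see~\cite[Section~1]{XY}) proved that the values are dense in $[k!/k^k,1]$ when $k$ is large.

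\subsection{Tur\'an densities in uniformly dense hypergraphs}
An $n$-vertex $3$-graph is \emph{uniformly $(d,\eta)$-dense} if each vertex set $U$ spans at least $d\binom{|U|}3-\eta n^3$ edges. Following Erd\H os and S\'os~\cite{ES}, the \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of those $d$ for which arbitrarily large $F$-free uniformly $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$. The definition for a forbidden family is analogous. We study the set
\[
\Piu=\{\piu(F): F\text{ is a single $3$-graph}\}.
\]
Its known members include $1/4=\piu(K_4^{(3)-})$~\cite{GKV,RRS}, $1/27$~\cite{GKL}, $4/27$~\cite{BCKMM}, $8/27$~\cite{GIKKL}, $4/81$~\cite{KKLT}, and sequences converging to $1/2$~\cite{Lam} and to $1/3$~\cite{ACCYZ}. The equality $\piu(K_4^{(3)})=1/2$ was recently proved in~\cite{Buc,KKLLSW}. Our starting point is the main result of Lin, Wang, Zhou and Zhou, which they derived from extremal results on digraphs.

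\begin{theorem}[\cite{LWZZ}]\label{thm:LWZZ}
For every $r\ge2$, both $(r-1)/r$ and $(r-1)^2/r^2$ belong to $\Piu$.
\end{theorem}

The lower bounds in all these results come from palettes.

\begin{definition}
A \emph{palette} $\cp=(\cc,\ca)$ consists of a finite nonempty set $\cc$ of \emph{colors} and a set $\ca\subseteq\cc^3$ of \emph{admissible triples}. A \emph{weighting} of a finite set is a probability distribution on it. The \emph{density} and the \emph{Lagrangian} of $\cp$ are
\[
d(\cp)=\frac{|\ca|}{|\cc|^3}\quad\text{and}\quad \Lambda(\cp)=\max_\mu\sum_{(x,y,z)\in\ca}\mu(x)\mu(y)\mu(z),
\]
where $\mu$ ranges over the weightings of $\cc$. A $3$-graph $F$ is \emph{$\cp$-colorable} if one can order its vertices and give each pair $uv$ a color $\varphi(uv)$ so that $(\varphi(uv),\varphi(uw),\varphi(vw))\in\ca$ for each edge with vertices $u<v<w$.
\end{definition}

We write $\cp\to\cq$ if there is a \emph{homomorphism} from $\cp$ to $\cq$, that is, a map between the color sets that preserves admissibility. In this case every $\cp$-colorable $3$-graph is $\cq$-colorable. By cloning the colors of $\cp$ we obtain palettes $\cp'\to\cp$ with $d(\cp')$ arbitrarily close to $\Lambda(\cp)$. The palette $\rev(\cp)$ is obtained by reversing every admissible triple, and $\cp[O]$ is the palette induced on a set $O$ of colors.

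We will use three results on palettes. They are due to Lamaison, to Kr\'al', Ku\v cer\'ak, Lamaison and Tardos, and to King, Piga, Sales and Sch\"ulke, respectively.

\begin{theorem}[\cite{Lam}]\label{thm:Lam}
For every $3$-graph $F$, we have $\piu(F)=\sup\{\Lambda(\cp): F\text{ is not $\cp$-colorable}\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~13]{KKLT}}]\label{thm:KKLT}
Some $3$-graph is $\cq$-colorable but not $\cp$-colorable if and only if $\cq\not\to\cp$ and $\cq\not\to\rev(\cp)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.6]{KPSS}}]\label{thm:KPSS}
Let $\cp$ be a palette whose Lagrangian decreases whenever a color or an admissible triple is deleted. Then there is a finite family $\mathcal H$ of $3$-graphs, none of them $\cp$-colorable, such that every palette of density greater than $\Lambda(\cp)$ colors a member of $\mathcal H$.
\end{theorem}

It follows that every palette Lagrangian is the uniform Tur\'an density of a \emph{finite family}~\cite{KPSS}. Liu and Pikhurko~\cite{LP} used this to show that the densities of finite families are dense in an interval. Li, Liu and Pikhurko~\cite{LLP} then proved that the densities of \emph{possibly infinite families} fill an interval $[1-\delta,1]$. For a single $3$-graph, to our knowledge, it was not known whether $\Piu$ is dense in some interval, or even whether it contains an irrational number.

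\subsection{Our results}
We call a real algebraic number \emph{dominant} if it is the largest real root of its minimal polynomial over $\Q$. Every rational number is dominant. If $\lambda$ is dominant, then so is $a\lambda+b$ for all rational $a>0$ and $b$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every dominant number $\lambda\in[1-10^{-12},1)$ there is a $3$-graph $F$ with $\piu(F)=\lambda$. In particular,
\[
\Q\cap[1-10^{-12},1)\subseteq\Piu.
\]
\end{theorem}

No other number can be obtained by optimizing a finite palette.

\begin{theorem}\label{thm:necessary}
The Lagrangian of every palette is dominant.
\end{theorem}

We prove Theorem~\ref{thm:main} by giving a sufficient condition for a palette Lagrangian to lie in $\Piu$, and then constructing palettes that satisfy it.

\begin{definition}\label{def:chain}
Let $X$ and $Y$ be finite linearly ordered sets. A relation $R\subseteq X\times Y$ is \emph{stable} if, for all $x_1,x_2,x_3\in X$ and $y_1,y_2,y_3\in Y$,
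\[
(x_i,y_j)\in R\text{ for all }i\ne j\quad\Longrightarrow\quad(\min_i x_i,\ \min_j y_j)\in R.
\]
A \emph{$c$-chain palette} is a palette whose colors are partitioned into $c$ possibly empty linearly ordered sets, called \emph{chains}, with the following properties.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P1} If $(x,y,z)$ is admissible and $x,y$ lie in the same chain, then $x<y$.
\item\label{P2} For any three chains $X,Y,Z$, not necessarily distinct, there are stable relations $R_{12}\subseteq X\times Y$, $R_{13}\subseteq X\times Z$ and $R_{23}\subseteq Y\times Z$ such that $(x,y,z)\in X\times Y\times Z$ is admissible exactly when $(x,y)\in R_{12}$, $(x,z)\in R_{13}$ and $(y,z)\in R_{23}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $s\ge1$ and $c\ge400s^2$ be integers. If $\cp$ is a $c$-chain palette with $\Lambda(\cp)\ge1-\frac1{2(c-s)}$, then there is a $3$-graph $F$ with $\piu(F)=\Lambda(\cp)$.
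\end{theorem}

\begin{theorem}\label{thm:exist}
For every dominant $\lambda\in[1-10^{-12},1)$ there are an integer $c\ge10^{11}$ and a $c$-chain palette $\cp$ with $\Lambda(\cp)=\lambda\ge1-\frac1{2(c-2202)}$.
\end{theorem}

Since $400\cdot2202^2<10^{11}$, these two theorems imply Theorem~\ref{thm:main}. We also obtain the following consequences.

\begin{corollary}\label{cor}
Let $I=[1-10^{-12},1)$.
\begin{enumerate}
\item The palette Lagrangians in $I$ are exactly the dominant numbers in $I$, and all of them belong to $\Piu$.
\item For every number field $K\subseteq\R$, the set $\{\lambda\in\Piu\cap I:\Q(\lambda)=K\}$ is dense in $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:main}, \ref{thm:necessary} and~\ref{thm:exist}. For (ii), recall that $K$ is dense in $K\otimes_\Q\R$. Hence some $\alpha\in K$ is close to $1$ while its images under all other embeddings $K\to\mathbb C$ are close to $0$. Every element of $\alpha+\Q$ is then dominant and generates $K$.
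\end{proof}

Two comments on the relation to earlier work are in order.
\begin{itemize}
\item[(1)] Within $I$, Theorem~\ref{thm:main} replaces the two sequences of Theorem~\ref{thm:LWZZ} by all rational numbers, and Corollary~\ref{cor} replaces the finite families of~\cite{KPSS,LP} by single $3$-graphs. We have not optimized the constant $10^{-12}$. Our method does not recover Theorem~\ref{thm:LWZZ} for small $r$.
\item[(2)] To prove Theorem~\ref{thm:criterion}, we take a product of finitely many obstructions and show that any coloring of the product is governed by one factor. Xiao and Yang~\cite{XY} use this strategy for ordinary and degree Tur\'an densities, and they list earlier uses of products. In their conversion for ordinary densities, the number of auxiliary classes depends on the pattern being realized. In Theorem~\ref{thm:criterion} the bound on $c$ does not depend on the lengths of the chains, and this is what lets us cover a fixed interval. Dominance also occurs in~\cite[Section~3]{XY}, as a sufficient condition for being the maximum of a rational cubic on a simplex.
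\end{itemize}

In Section~\ref{sec:cubic} we prove Theorem~\ref{thm:necessary} and a converse for a special class of cubic polynomials. That section is not needed for rational $\lambda$. Theorems~\ref{thm:criterion} and~\ref{thm:exist} are proved in Sections~\ref{sec:density} and~\ref{sec:exist}, and Section~\ref{sec:remarks} contains some questions.

\section{Extreme values of cubic polynomials}\label{sec:cubic}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $\lambda=\Lambda(\cp)$. Choose an optimal weighting $x$ with minimal support, and delete the colors outside this support. On the hyperplane of vectors with coordinate sum $1$, the objective is a rational polynomial $p$ of degree at most three, with a local maximum at $x$.

The Hessian of $p$ at $x$ is negative definite. Otherwise $p(x+ty)=\lambda+\gamma t^3$ for some direction $y\neq0$. Local maximality forces $\gamma=0$, and moving along this line gives an optimal weighting with smaller support. Thus $x$ is a nondegenerate zero of $\nabla p$. It is therefore an isolated point of a complex variety defined over $\Q$, so its coordinates generate a number field $L\subseteq\R$.

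Let $\sigma:L\to\R$ be an embedding other than the inclusion. Then $\sigma x\ne x$ is also a critical point of $p$. The polynomial $\phi(t)=p(x+t(\sigma x-x))$ satisfies $\phi'(0)=\phi'(1)=0$ and $\phi''(0)<0$. Hence $\phi'(t)=\phi''(0)t(1-t)$, and
\begin{equation}\label{eq:conj}
\sigma\lambda=\phi(1)<\phi(0)=\lambda.
\end{equation}
In particular, the inclusion $\Q(\lambda)\subseteq\R$ has exactly one real extension to $L$. Its nonreal extensions come in conjugate pairs, so $[L:\Q(\lambda)]$ is odd. Consequently every real embedding of $\Q(\lambda)$ extends to a real embedding of $L$, and~\eqref{eq:conj} shows that $\lambda$ is dominant.
\end{proof}

In the rest of this section we prove the following converse. We write $w(B)=\sum_{x\in B}w_x$.

\begin{theorem}\label{thm:cubic}
Suppose that $-\xi$ is dominant. Then there are a finite set $U$, a partition $\cb$ of $U$, and a rational symmetric matrix $A$ indexed by $U$, such that the following hold.
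\begin{enumerate}
\item Up to a permutation of $U$, the matrix $A$ is a direct sum of matrices $(a)$ with $1\le a\le2$ and $\left(\begin{smallmatrix}3&-2\\-2&a\end{smallmatrix}\right)$ with $3\le a\le4$.
\item The minimum of
\[
G(w)=\frac12w^{\mathsf T}Aw+\frac13\sum_{B\in\cb}w(B)^3
\]
over all weightings $w$ of $U$ belongs to $\xi+\Q$.
\end{enumerate}
\end{theorem}

If $\xi$ is rational, a one-element set $U$ suffices. So assume that $K=\Q(\xi)\subseteq\R$ has degree $d\ge2$.

\subsection{Preparation}
We write $\one$ and $J$ for the all-ones vector and matrix, and $x^2$ for the coordinatewise square of a vector $x$. For a symmetric matrix $A$, let
\[
G_A(x)=\frac12x^{\mathsf T}Ax+\frac13\sum_ix_i^3,\qquad\text{so that}\qquad\nabla G_A(x)=Ax+x^2.
\]

A real symmetric matrix is \emph{good} if it has an inverse $C$ with nonnegative entries and $C_{ii}>\frac85\sum_{j\ne i}C_{ij}$ for all $i$. It is \emph{strictly good} if, in addition, all entries of $C$ are positive. Being strictly good is an open condition. Direct sums and positive multiples of good matrices are good. Moreover,
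\begin{equation}\label{eq:good}
\text{if $A$ is good, then $A-\eta J$ is strictly good for all small $\eta>0$,}
\end{equation}
because $(A-\eta J)^{-1}=C+\eta(1-\eta\one^{\mathsf T}C\one)^{-1}(C\one)(C\one)^{\mathsf T}$.

The algebra $K_\R=K\otimes_\Q\R$ is a product of one copy of $\R$ for each real embedding of $K$ and one copy of $\mathbb C$ for each conjugate pair of nonreal embeddings. It contains $K$ as a dense subset. Let $\iota:K_\R\to\R$ be the projection corresponding to the inclusion $K\subseteq\R$. For $x\in K_\R$ put
\[
\partial x=x\otimes1-1\otimes x\in K_\R\otimes_\R K_\R=(K\otimes_\Q K)\otimes_\Q\R.
\]
The kernel of $\partial$ consists of the real scalars, and its kernel on $K$ is $\Q$.

\begin{lemma}\label{lem:value}
Let $A$ be a real symmetric matrix. Suppose that $u\in K_\R^k$ and $\theta\in K_\R$ satisfy $Au+u^2=\theta\one$, and that $\theta=0$ or $\sum_iu_i\in\Q$. Then $\sum_i(\partial u_i)^3=-6\,\partial\big(G_A(u)\big)$.
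\end{lemma}

\begin{proof}
We have the polynomial identity
\[
G_A(x)-G_A(y)=\frac12\big(\nabla G_A(x)+\nabla G_A(y)\big)^{\mathsf T}(x-y)-\frac16\sum_i(x_i-y_i)^3.
\]
Substitute $x_i=u_i\otimes1$ and $y_i=1\otimes u_i$. The first term on the right becomes $\frac12(\theta\otimes1+1\otimes\theta)\,\partial(\sum_iu_i)$, which is zero.
\end{proof}

We first solve our problem with real coefficients.

\begin{lemma}\label{lem:real}
There are a good matrix $A_0$ and a vector $v\in K_\R^{d-1}$ such that $1,v_1,\dots,v_{d-1}$ is a basis of $K_\R$, $\iota(v_i)=0$ for all $i$, $A_0v+v^2=0$, and $\sum_i(\partial v_i)^3=-6\,\partial\xi$.
\end{lemma}

\begin{proof}
Consider a factor of $K_\R$ given by an embedding $\sigma$ other than the inclusion. We find a real basis $z$ of this factor and a good matrix $A$ with
\[
Az+z^2=0\quad\text{and}\quad G_A(z)=\sigma\xi-\xi.
\]
If $\sigma$ is real, then $\sigma\xi>\xi$. We take $A=(a)$ and $z=-a$, where $a^3/6=\sigma\xi-\xi$.

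If $\sigma$ is nonreal, consider $A=\left(\begin{smallmatrix}a_1&-1\\-1&a_2\end{smallmatrix}\right)$, which is good when $a_1,a_2>8/5$. For $a_1=a_2=2$, the point
\[
z=\Big(\frac{-3+\sqrt{-3}}2,\ \frac{-3-\sqrt{-3}}2\Big)
\]
is a critical point of $G_A$, with $G_A(z)=0$ and Hessian determinant $3$. By the implicit function theorem, it extends to a critical point depending smoothly on $(a_1,a_2)$ near $(2,2)$, whose coordinates still form a real basis of $\mathbb C$. The partial derivatives of the critical value are $z_1^2/2$ and $z_2^2/2$. At $(2,2)$ they equal $(3\mp3\sqrt{-3})/4$, so they are linearly independent over $\R$. Hence the critical values cover a neighborhood of $0$ in $\mathbb C$. Replacing $(A,z)$ by $(tA,tz)$ with $t>0$ multiplies the critical value by $t^3$, so every complex number is attained.

Let $A_0$ be the direct sum of these matrices, and let $v$ list these bases, each extended by zero to the other factors. Then $G_{A_0}(v)$ differs from $\xi\in K_\R$ by the scalar $\iota(\xi)$. Lemma~\ref{lem:value} gives the last assertion.
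\end{proof}

Next we pass to rational coefficients, at the price of extra variables.

\begin{lemma}\label{lem:rational}
There are an integer $k$, a vector $u\in K^k$, an element $\theta\in K$ and a rational symmetric matrix $A$ such that
\[
\sum_iu_i=0,\qquad\sum_i(\partial u_i)^3=-6\,\partial\xi,\qquad Au+u^2\in\theta\one+\Q^k,
\]
and the real matrix $A+2\diag(u)$ is strictly good.
\end{lemma}

\begin{proof}
Let $W$ be the rational span of $\{(\partial x)^3:x\in K\}$, and fix a basis $(\partial y_1)^3,\dots,(\partial y_e)^3$ of $W$ with $y_j\in K$. By density, the real span of $W$ contains $(\partial x)^3$ for every $x\in K_\R$. By Lemma~\ref{lem:real} it contains $\partial\xi$. Since $\partial\xi\in K\otimes_\Q K$, we get $\partial\xi\in W$.

Take $A_0$ and $v$ from Lemma~\ref{lem:real}, and extend $v$ by zeros to a vector of length $n=d-1+4e$. By~\eqref{eq:good}, we can fix a rational $\eta>0$ such that $E=(A_0\oplus I_{4e})-\eta J$ is strictly good. We have
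\begin{equation}\label{eq:limit}
Ev+v^2=-\eta\Big(\sum_iv_i\Big)\one.
\end{equation}

The construction depends on an integer $m\to\infty$, and limits of elements of $K$ are taken in $K_\R$. Choose $u_i\in K$ with $u_i\to v_i$ for $i<d$. Put $y=-\frac1m\sum_{i<d}u_i$ and $\theta=\eta my+y^2$, so that $\theta\to-\eta\sum_iv_i$. The element
\[
-6\,\partial\xi-\sum_{i<d}(\partial u_i)^3-m(\partial y)^3
\]
lies in $W$ and tends to zero. Write it as $\sum_j\omega_j(\partial y_j)^3$ with rational $\omega_j\to0$. Choose a positive rational $\beta$ tending to zero so slowly that $\alpha_j=\omega_j/(6\beta^2)\to0$ for all $j$. Let $u_d,\dots,u_n$ be the $4e$ elements
\[
(\alpha_j+\beta)y_j,\quad(\alpha_j-\beta)y_j,\quad-\alpha_jy_j,\quad-\alpha_jy_j\qquad(j\in[e]).
\]
For each $j$, the four coefficients sum to $0$ and their cubes sum to $\omega_j$. Finally, let $k=n+m$ and $u_i=y$ for $n<i\le k$. The first two required identities now hold, and $u_i\to v_i$ for all $i\le n$.

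For large $m$, the elements $u_1,\dots,u_{d-1}$ form a basis of $K/\Q$. We define a rational $n\times n$ matrix $E'$ satisfying
\begin{equation}\label{eq:cong}
u_i^2+\sum_{j\le n}E'_{ij}u_j\equiv\theta\pmod{\Q}\qquad(i\le n)
\end{equation}
in three steps. For $i,j\ge d$, let $E'_{ij}=E_{ij}$, which is rational. For each $i\ge d$, the congruence~\eqref{eq:cong} then determines the entries $E'_{ij}$ with $j<d$, and we set $E'_{ji}=E'_{ij}$. For each $i<d$, it then determines the remaining entries of row $i$. By~\eqref{eq:limit}, the same three steps applied to the limiting data in $K_\R/\R$ produce $E$. Hence $E'\to E$.

Put $A=E'\oplus\eta mI_m$. Then $Au+u^2\in\theta\one+\Q^k$. To see that $A$ is symmetric, we compute in $(K/\Q)\otimes_\Q(K/\Q)$. There the identity $\sum_i(\partial u_i)^3=-6\,\partial\xi$ says that the tensor $\sum_iu_i\otimes u_i^2$ is symmetric. Also,
\[
\sum_{i,j}A_{ij}\,u_i\otimes u_j+\sum_iu_i\otimes u_i^2=\Big(\sum_iu_i\Big)\otimes\theta=0.
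\]
Therefore $\sum_{i,j}(A_{ij}-A_{ji})\,u_i\otimes u_j=0$. By construction only the terms with $i,j<d$ can be nonzero, and the corresponding tensors are linearly independent. So $A$ is symmetric.

The real matrix $A+2\diag(u)$ is the direct sum of a matrix tending to $E$ and of $(\eta m+o(1))I_m$. Thus it is good for large $m$. By~\eqref{eq:good}, subtracting a small positive rational multiple of $J$ from $A$ makes it strictly good. This does not change $Au$, since $Ju=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubic}}
We first move the critical point into the positive orthant.

\begin{lemma}\label{lem:shift}
There are an integer $N$, a rational symmetric $k\times k$ matrix $C$ and a positive vector $p\in\R^k$ with the following properties. All entries of $C$ are at least $4$, and $C_{ii}\ge1+\frac85\sum_{j\ne i}C_{ij}$ for all $i$. For $z=Cp$, the vector $p+z^2$ is a multiple of $\one$, and
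\[
N^3\sum_iz_i=1,\qquad N^3\Big(\frac12p^{\mathsf T}z+\frac13\sum_iz_i^3\Big)\in\xi+\Q.
\]
\end{lemma}

\begin{proof}
Take $u$ and $A$ from Lemma~\ref{lem:rational}, and now regard $K$ as a subset of $\R$. Put $H=A+2\diag(u)$ and $\kappa=1/(\one^{\mathsf T}H^{-1}\one)>0$. Let $N\to\infty$ and $\eps=N^{-2}$. Choose $r\in\Q^k$ so that $u'=u+r$ satisfies
\[
\one^{\mathsf T}u'=\eps\quad\text{and}\quad u'=\eps\kappa H^{-1}\one+o(\eps).
\]
The matrix $A_1=A-2\diag(r)=H-2\diag(u')$ is rational and tends to $H$. The vector
\[
A_1u'+(u')^2=(Au+u^2)+(Ar-r^2)
\]
lies in $K\one+\Q^k$ and equals $\eps\kappa\one+o(\eps)$. So it can be written as $\theta_1\one+b$ with $\theta_1\in K$, $b\in\Q^k$ and $b_1=0$, and then $b=o(\eps)$. Put
\[
A_2=A_1-\eps^{-1}(b\one^{\mathsf T}+\one b^{\mathsf T}).
\]
Then $A_2$ is rational and symmetric, $A_2\to H$, and $A_2u'+(u')^2\in K\one$. Since $\partial u'_i=\partial u_i$, Lemma~\ref{lem:value} gives $G_{A_2}(u')\in\xi+\Q$. Moreover, $A_2u'=\eps\kappa\one+o(\eps)$ is positive. As $H$ is strictly good, for large $N$ we can take $C=NA_2^{-1}$ and $p=A_2u'/N^2$, which gives $z=u'/N$.
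\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $N,C,p,z$ be as in Lemma~\ref{lem:shift}. We build disjoint sets $B_1,\dots,B_k$ and a matrix $A$ of the form~(i) on their union, such that the entries of $A^{-1}$ in $B_i\times B_j$ sum to $C_{ij}$ for all $i,j$.

For $i<j$, put $n=\lceil5C_{ij}/2\rceil$ and define $a$ by $3a-4=2n/C_{ij}$. Since $C_{ij}\ge4$, we have $3\le a\le16/5$. Take $n$ summands $\left(\begin{smallmatrix}3&-2\\-2&a\end{smallmatrix}\right)$, each indexed by a new element of $B_i$ and a new element of $B_j$. Their inverses sum to
\[
C_{ij}\begin{pmatrix}a/2&1\\1&3/2\end{pmatrix}.
\]
After doing this for all pairs, the sum over $B_i\times B_i$ falls short of $C_{ii}$ by a rational number $\rho\ge1$. We add $\lceil\rho\rceil$ new elements to $B_i$, each carrying the summand $(\lceil\rho\rceil/\rho)$. This completes the construction of $A$.

Let $\tilde p$ be the vector equal to $p_i$ on $B_i$, and let $w=A^{-1}\tilde p$. Each summand of $A$ has a positive inverse, so $w$ is positive. Also $w(B_i)=(Cp)_i=z_i$ and $w^{\mathsf T}Aw=p^{\mathsf T}z$.

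Now take $N^3$ disjoint copies of this structure, and let $\cb$ consist of all copies of the sets $B_i$. The copies of $w$ form a weighting at which $G$ takes a value in $\xi+\Q$. At this weighting the partial derivatives of $G$ are the numbers $p_i+z_i^2$, which are all equal. Since $G$ is convex on the nonnegative orthant, the weighting is a minimizer.
\end{proof}

\section{Proof of the uniform Tur\'an density theorem}\label{sec:density}

In this section we prove Theorem~\ref{thm:criterion}. Fix $s\ge1$ and $c\ge400s^2$, and put
\[
t=2s+7,\qquad k=c-s-2t,\qquad r=c-k+1=5s+15.
\]
These parameters satisfy $c-s\ge4t^2$, $c-s\ge7r$ and $2c<3k$.

Two colors $x,y$ of a palette, possibly equal, are \emph{adjacent} if $(x,y,z)$ and $(y,x,z')$ are admissible for some colors $z,z'$. A \emph{clique of order $\ell$} is a sequence $x_1,\dots,x_\ell$ of colors, not necessarily distinct, such that $x_i$ and $x_j$ are adjacent whenever $i\ne j$. By~\ref{P1}, adjacent colors of a chain palette lie in different chains.

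We say that a set $O$ of colors is \emph{anchored} in a palette if there is a clique $\kappa(1),\dots,\kappa(k)$ with the following properties.
\begin{enumerate}[label={\upshape(A\arabic*)}]
\item\label{A1} The triple $(\kappa(b_1),\kappa(b_2),\kappa(b_3))$ is admissible for all distinct $b_1,b_2,b_3\in[t]$.
\item\label{A2} For each $x\in O$ there are a clique $L_x$ of order $c-s-3$, whose members are adjacent to $x$, and a clique $Z_x$ of order $r$, whose members are adjacent to $\kappa(1),\dots,\kappa(r)$ and to the first $r$ members of $L_x$.
\end{enumerate}

\begin{lemma}\label{lem:anchor}
Let $\cq$ be a palette with $\Lambda(\cq)\ge1-\frac1{2(c-s)}$ that has an optimal weighting $\mu$ of full support. Then every set $O$ of colors is anchored in an induced subpalette of $\cq$ whose number of colors is bounded in terms of $c$ and $|O|$.
\end{lemma}

\begin{proof}
Put $q=\frac1{2(c-s)}$. The cubic form that sums the weights of the non-admissible triples is minimized at $\mu$. Hence its partial derivatives at $\mu$ are all equal. By Euler's identity their common value is $3(1-\Lambda(\cq))\le3q$.

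If $x$ and $y$ are nonadjacent, then all triples $(x,y,z)$ or all triples $(y,x,z)$ are non-admissible. So the colors nonadjacent to a given color have weight at most $3q$, and two independent random colors are nonadjacent with probability at most $2q$. It follows that, for $c-s-3j\ge2$, two random colors conditioned to lie in the common neighborhood of $j$ given colors are nonadjacent with probability at most
\[
\frac{2q}{(1-3qj)^2}\le\frac{2q}{1-6qj}=\frac1{c-s-3j}.
\]
This common neighborhood therefore contains a clique of order $c-s-3j$. Indeed, this is trivial if one of its colors is adjacent to itself, and otherwise it follows from the Motzkin--Straus theorem~\cite{MS}.

Sample $2t$ colors independently from $\mu$. The expected number of non-admissible ordered triples with distinct indices is at most $8t^3q\le t$. Taking an outcome with at most $t$ such triples and deleting one index from each, we find $\kappa(1),\dots,\kappa(t)$ satisfying~\ref{A1}. These colors form a clique, and the case $j=t$ above extends it to one of order $t+(c-s-3t)=k$. The cases $j=1$ and $j=2r$ provide $L_x$ and then $Z_x$. Finally, keep $O$, all these cliques, and two witnessing colors for each adjacency used.
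\end{proof}

The next lemma is a weak form of the structure theorem of Brakensiek and Guruswami~\cite{BG} for colorings of powers of complete graphs. We include a short proof.

\begin{lemma}\label{lem:power}
Let $f:[k]^m\to[c]$ take different values at any two points that differ in every coordinate. Then there is $i\in[m]$ such that, for every $a\in[k]$, the map $b\mapsto f(b,\dots,b,a,b,\dots,b)$, with $a$ in position $i$, is not injective.
\end{lemma}

\begin{proof}
For $I\subseteq[m]$, let $f_I(a,b)$ be the value of $f$ at the point equal to $a$ on $I$ and to $b$ elsewhere. Call $I$ \emph{heavy} if none of the maps $f_I(a,\cdot)$ is injective. Then $[m]$ is heavy and $\emptyset$ is not. For every $I$, either $I$ or its complement is heavy. Otherwise some $f_I(a,\cdot)$ and some $f_I(\cdot,b)$ are injective. As $f_I(a,b')\ne f_I(a',b)$ for $a'\ne a$ and $b'\ne b$, this gives $c\ge2k-1$, contrary to $2c<3k$.

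Let $I$ be a minimal heavy set, and suppose that $|I|\ge2$. Split $I$ into nonempty sets $I_1,I_2$, and put $I_3=[m]\setminus I$. The complement of each $I_j$ is heavy. For $z\in[k]^3$, let $g(z)$ be the value of $f$ at the point equal to $z_j$ on $I_j$ for each $j$. For $a\in[k]$ and $j\in[3]$, choose a value $\gamma_j(a)$ that $g$ takes at two points of the line $\{z:z_\ell=a\text{ for both }\ell\ne j\}$. Any point with this value shares a coordinate with each of the two points. Hence
\begin{equation}\label{eq:line}
g(z)=\gamma_j(a)\quad\Longrightarrow\quad z_\ell=a\text{ for some }\ell\ne j.
\end{equation}
For $a'\ne a$, each value $\gamma_{j'}(a')$ is taken at a point with no coordinate equal to $a$. Thus the $k$ sets $\{\gamma_1(a),\gamma_2(a),\gamma_3(a)\}$ are pairwise disjoint, so at least $2k-c$ of them are singletons. By~\eqref{eq:line}, the value in such a singleton is taken only at points with two equal coordinates. The $k$ points $(b,b+1,b+2)$, with addition modulo $k$, receive $k$ further values. So $c\ge3k-c$, a contradiction. Therefore $|I|=1$.
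\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\lambda=\Lambda(\cp)$. Induced subpalettes of $\cp$ are again $c$-chain palettes. We may therefore assume that deleting any color decreases the Lagrangian. Then all optimal weightings have full support, so deleting an admissible triple also decreases the Lagrangian. Let $\mathcal H$ be the family given by Theorem~\ref{thm:KPSS}.

Consider any palette $\cq$ with $\Lambda(\cq)>\lambda$, and restrict it to the support of an optimal weighting. By cloning colors, we see that the restriction colors a member of $\mathcal H$. The set $O$ of colors used has size bounded in terms of $\mathcal H$, and $\cq[O]\not\to\cp$. By Lemma~\ref{lem:anchor}, $O$ is anchored in an induced subpalette of bounded size. Only finitely many such subpalettes occur up to isomorphism. Hence there are palettes $\cq_1,\dots,\cq_m$ such that
\begin{itemize}
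\item every palette with Lagrangian greater than $\lambda$ contains a copy of some $\cq_i$;
\item each $\cq_i$ has a set $O_i$, anchored by a clique $\kappa_i$, with $\cq_i[O_i]\not\to\cp$.
\end{itemize}
Here $m\ge1$, since $\lambda<1$ by~\ref{P1}. Let $\ct=\cq_1\times\dots\times\cq_m$, in which a triple is admissible if it is admissible in every coordinate. The projections show that $\ct\to\cq$ whenever $\Lambda(\cq)>\lambda$.

\begin{claim}\label{clm:product}
We have $\ct\not\to\cp$.
\end{claim}

\begin{proof}
Suppose that $\Phi:\ct\to\cp$ is a homomorphism. Let $f(b_1,\dots,b_m)$ be the chain containing $\Phi(\kappa_1(b_1),\dots,\kappa_m(b_m))$. Colors of $\ct$ that are adjacent in every coordinate are adjacent, so their images lie in different chains. Thus Lemma~\ref{lem:power} applies to $f$ and gives an index $i$. For a color $x$ of $\cq_i$ and $b\in[k]$, put
\[
\Psi(x,b)=\Phi\big(\kappa_1(b),\dots,\kappa_{i-1}(b),x,\kappa_{i+1}(b),\dots,\kappa_m(b)\big),
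\]
and let $g(x,b)$ be the chain containing $\Psi(x,b)$. If $x,x'$ are adjacent and $b\ne b'$, then $g(x,b)\ne g(x',b')$.

We now track repeated values, as is usual for colorings of graph products (cf.~\cite{BEL}). Call $x$ an \emph{owner} if $g(x,\cdot)$ takes some value twice. Such a value is omitted by $g(x',\cdot)$ for every $x'$ adjacent to $x$. In particular, owners in a clique repeat different values. Hence, if $x'$ is adjacent to all members of a clique of $\ell$ owners, then $g(x',\cdot)$ takes at most $c-\ell$ values. For $\ell=r$ this bound is $k-1$, so $x'$ is an owner as well.

Let $x\in O_i$. By the choice of $i$, the colors $\kappa_i(1),\dots,\kappa_i(r)$ are owners. By~\ref{A2}, so are the members of $Z_x$, then the first $r$ members of $L_x$, and then all members of $L_x$. Thus $g(x,\cdot)$ takes at most $s+3$ values. Since $t>2(s+3)$, it is constant on some three-element set $B_x\subseteq[t]$. Define
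\[
\psi(x)=\min_{b\in B_x}\Psi(x,b),
\]
where the minimum is taken in the chain containing these three colors.

Let $(x_1,x_2,x_3)$ be admissible in $\cq_i[O_i]$. Let $R_{12},R_{13},R_{23}$ be the relations in~\ref{P2} for the chains containing $\psi(x_1),\psi(x_2),\psi(x_3)$. Any distinct $b\in B_{x_1}$ and $b'\in B_{x_2}$ can be completed by an element $b''\in B_{x_3}$ different from both. By~\ref{A1}, the triple $(\Psi(x_1,b),\Psi(x_2,b'),\Psi(x_3,b''))$ is admissible, so $(\Psi(x_1,b),\Psi(x_2,b'))\in R_{12}$. Enumerate $B_{x_1}$ and $B_{x_2}$ so that common elements have the same index. Stability then gives $(\psi(x_1),\psi(x_2))\in R_{12}$. The same argument applies to $R_{13}$ and $R_{23}$. Thus $\psi$ is a homomorphism $\cq_i[O_i]\to\cp$, a contradiction.
\end{proof}

Let $\ct'$ be the disjoint union of $\ct$ and $\rev(\ct)$. Reversal preserves Lagrangians, so $\ct'\to\cq$ whenever $\Lambda(\cq)>\lambda$. By Claim~\ref{clm:product}, $\ct'$ maps neither to $\cp$ nor to $\rev(\cp)$. Theorem~\ref{thm:KKLT} gives a $3$-graph $F$ that is $\ct'$-colorable but not $\cp$-colorable. Every palette with Lagrangian greater than $\lambda$ colors $F$, so $\piu(F)=\lambda$ by Theorem~\ref{thm:Lam}.
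\end{proof}

\section{Proof of the existence theorem}\label{sec:exist}

To prove Theorem~\ref{thm:exist}, we encode the minimization problem of Theorem~\ref{thm:cubic} by stable relations. The number of relations must be bounded by an absolute constant, however complicated $\lambda$ is.

\subsection{Preparation}
A relation is a \emph{matching} if no two of its pairs have the same first entry or the same second entry. For a linearly ordered set whose two largest elements are $\ast_1<\ast_2$, let $\prec$ be the relation obtained from $<$ by adding the pair $(\ast_2,\ast_1)$.

\begin{lemma}\label{lem:stable}
Full relations, matchings, and the relations $<$, $\ge$ and $\prec$ are stable. The preimage of a stable relation under a pair of nondecreasing maps is stable.
\end{lemma}

\begin{proof}
Full relations are clearly stable, and nondecreasing maps commute with minima. For the other assertions, suppose that $x_i$ is related to $y_j$ for all $i\ne j$. Put $x=\min_ix_i$ and $y=\min_jy_j$.

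For a matching we get $x_1=x_2=x_3$ and $y_1=y_2=y_3$. For $<$, write $y=y_j$ and take $i\ne j$; then $x\le x_i<y$. For $\ge$, write $x=x_i$ and take $j\ne i$; then $x\ge y_j\ge y$.

Finally, consider $\prec$. If $y<\ast_1$, the argument for $<$ applies. If $x\ge\ast_1$, then all six pairs lie in the matching $\{(\ast_1,\ast_2),(\ast_2,\ast_1)\}$. In the remaining case $x<\ast_1\le y$.
\end{proof}

The next lemma produces an arbitrary rational coefficient from bounded integer ones. An edge of a rooted tree is written $xy$, where $x$ is the parent of $y$.

\begin{lemma}\label{lem:tree}
For every rational $\gamma\in[1,2)$ there is a finite tree with root $\rho$, positive integer vertex labels $n_x$ and positive integer edge multiplicities $m_{xy}$, such that the following hold.
\begin{enumerate}
\item For each vertex $x$, the labels of its proper descendants sum to at most $n_x/2$, and the multiplicities of the edges to its children sum to at most $18$.
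\item There are integers $1\le a_y\le325$ such that, for all real vectors $w$,
\[
\sum_{xy}\frac{m_{xy}n_x}{n_y}\Big(w_y-\frac{n_y}{n_x}w_x\Big)^2=\gamma w_\rho^2+\sum_{y\ne\rho}a_yw_y^2-2\sum_{xy}m_{xy}w_xw_y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex $x$ receives an integer $b_x$. Vertices with label $1$ are leaves and have $b_x=0$. All other vertices have $n_x\le b_x<2n_x$. Start with $n_\rho\ge2$ such that $b_\rho=\gamma n_\rho$ is an integer.

Given $x$ with $n_x\ge2$, write $b_x=18j+e$ with $0\le e<18$. Give $x$ a child with label $j$ and multiplicity $18-e$ unless $j=0$, and a child with label $j+1$ and multiplicity $e$ unless $e=0$. Then $\sum_ym_{xy}n_y=b_x$. For each child $y$ with $n_y\ge2$, choose $b_y\in[n_y,2n_y)$ so that $n_y$ divides $m_{xy}n_x+b_y$.

If $j=0$, the only descendant of $x$ is a leaf with label $1\le n_x/2$. If $j\ge1$, the labels of the children sum to at most $3j\le b_x/6<n_x/3$. Hence the process terminates, and (i) follows by induction since $\frac32\cdot\frac13=\frac12$.

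On the left side of (ii), the coefficient of $w_\rho^2$ is $b_\rho/n_\rho=\gamma$. For an edge $xy$, the coefficient of $w_y^2$ is the positive integer $a_y=(m_{xy}n_x+b_y)/n_y$. The quantity $m_{xy}b_x/n_y$ is at most $(18-e)(18+e)$ when $n_y=j$, and at most $18e$ when $n_y=j+1$. Since $n_x\le b_x$ and $b_y<2n_y$, we get $a_y<324+2$.
\end{proof}

Let $\{o\}$, $U$ and $V$ be disjoint finite linearly ordered sets. A \emph{state} is a vector $w$ on their union that restricts to a weighting of each of the three sets. In particular, $w_o=1$. A \emph{test} is a stable relation $R\subseteq Y\times Y'$, where $Y,Y'\in\{\{o\},U,V\}$. Its \emph{cost} at $w$ is $1-\sum_{(x,y)\in R}w_xw_y$, which lies in $[0,1]$.

\begin{lemma}\label{lem:tests}
Let $\tau\in[1100,1101]$ be such that $-\tau$ is dominant. Then there are $U$, $V$, a partition $\cb$ of $U$ into intervals, tests $R_1,\dots,R_M$ with $1\le M\le2200$, and a state $\widehat w$ with the following property. Let $g_j$ be the cost of $R_j$, and put
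\[
g_0(w)=\frac23+\frac13\sum_{B\in\cb}w(B)^3,\qquad g=\sum_{j=0}^Mg_j.
\]
Then $g(\widehat w)=\tau$, and for every state $w$ and every $j\in[M]$,
\begin{equation}\label{eq:growth}
\big(g_j(w)-g_j(\widehat w)\big)^2\le100\,\big(g(w)-\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cubic} with $\xi=\tau$ to obtain $U,\cb,A$ and $G$. Order $U$ so that the members of $\cb$ are intervals. For $x\in U$, choose $a_x\in\{2,3\}$ with $\gamma_x=a_x-A_{xx}/2\in[1,2)$. Choose $\gamma_o\in[1,2)$ so that
\begin{equation}\label{eq:gammao}
\min G+\tfrac23-\gamma_o-\tau\in\mathbb Z.
\end{equation}
All the numbers $\gamma_x$ and $\gamma_o$ are rational. At each $x\in U\cup\{o\}$, root a separate tree given by Lemma~\ref{lem:tree} for $\gamma_x$. Let $V_0$ be the set of non-root vertices of this forest. Let $V=V_0\cup\{\ast_1,\ast_2\}$, ordered so that $\ast_1<\ast_2$ are the two largest elements, and write $w_\ast=w_{\ast_1}-w_{\ast_2}$.

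We begin with the following $1090$ tests, which are stable by Lemma~\ref{lem:stable}.
\begin{itemize}
\item Six copies of $<$ on $U$. Each has cost $\frac12+\frac12\sum_{x\in U}w_x^2$.
\item The two matchings $\{(x,x):x\in U,\ a_x=2\}$ and $\{(x,x')\in U^2:A_{xx'}=-2\}$.
\item $650$ copies of $\prec$ on $V$. Each has cost $\frac12+\frac12\sum_{y\in V_0}w_y^2+\frac12w_\ast^2$.
\item The $324$ matchings $\{(y,y):y\in V_0,\ a_y\le j\}$ for $j\in[324]$.
\item $108$ matchings, possibly empty, that together contain each forest edge $xy$ exactly $2m_{xy}$ times.
\end{itemize}
To obtain the last group, take $2m_{xy}$ copies of each edge, and give the copies at each parent distinct numbers in $[36]$. Then group the copies by their number and by whether the parent lies in $\{o\}$, $U$ or $V$.

Adding these costs to $g_0$ gives, for some integer $n$,
\begin{align*}
g(w)&=n+g_0(w)+\sum_{x\in U\cup V_0}a_xw_x^2+\frac12\sum_{x\ne x'}A_{xx'}w_xw_{x'}-2\sum_{xy}m_{xy}w_xw_y+325w_\ast^2\\
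&=n+\frac23-\gamma_o+G(w|_U)+\sum_{xy}\frac{m_{xy}n_x}{n_y}\Big(w_y-\frac{n_y}{n_x}w_x\Big)^2+325w_\ast^2,
\end{align*}
where the second equality is Lemma~\ref{lem:tree}(ii).

Let $\widehat w|_U$ minimize $G$, let $\widehat w_o=1$, and set $\widehat w_y=(n_y/n_x)\widehat w_x$ along each forest edge $xy$. The roots have total weight $2$, so $\widehat w(V_0)\le1$ by Lemma~\ref{lem:tree}(i). Split the remaining weight of $V$ equally between $\ast_1$ and $\ast_2$. All the squares in the last display vanish at $\widehat w$, so $\widehat w$ minimizes $g$. The minimum lies in $[0,1091]$, and by~\eqref{eq:gammao} it differs from $\tau$ by an integer. We add at most $1101$ empty tests, each of cost $1$, to make it equal to $\tau$.

It remains to prove~\eqref{eq:growth}. Represent a state by the vector with coordinates $w_x$, for $x\in\{o\}\cup U\cup V_0$, and $w_\ast$. This vector has Euclidean norm at most $\sqrt3$. Let $\Delta$ be the difference of the vectors representing $w$ and $\widehat w$. Each $g_j$ with $j\ge1$ is a constant plus a quadratic form of operator norm at most $1$ in these coordinates. Therefore
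\[
\big(g_j(w)-g_j(\widehat w)\big)^2\le12\|\Delta\|^2.
\]
Define a vector $\Delta'$ by $\Delta'_y=(n_y/n_x)\Delta_x$ for each forest edge $xy$, with all other coordinates zero. Lemma~\ref{lem:tree}(i) gives $\|\Delta'\|\le\|\Delta\|/2$ and $m_{xy}n_x/n_y\ge2$. All eigenvalues of $A$ are at least $1$, and the cubic part of $G$ is convex on weightings, so $G(w|_U)-\min G\ge\frac12\|\Delta|_U\|^2$. As $\Delta_o=0$, we conclude that
\[
g(w)-\tau\ge\frac12\|\Delta-\Delta'\|^2\ge\frac18\|\Delta\|^2.
\]
Since $12\cdot8\le100$, this proves~\eqref{eq:growth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
Our palette consists of $c$ identical chains arranged in a cycle. Its main part is a sum of $c$ transitive tournaments, a digraph that also appears in~\cite{LWZZ}. As in~\cite{LP,LLP}, we cover an interval ending at $1$ by a sequence of short intervals.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
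Put $q=1-\lambda$ and $\ell(c)=\frac{c^2-1}{2c^3}+\frac{1100}{c^2}$. Let $c\ge10^{11}$ be the least integer with $\ell(c)\le q$. Since $\ell(10^{11})>10^{-12}\ge q$, we have $c>10^{11}$ and $q<\ell(c-1)$. Also,
\[
\ell(c-1)-\ell(c)\le\frac1{2(c-1)^2}+\frac{2200}{(c-1)^3}\le\frac1{c^2}.
\]
Hence
\begin{equation}\label{eq:q}
q=\frac{c^2-1}{2c^3}+\frac\tau{c^2}\quad\text{for some }\tau\in[1100,1101].
\end{equation}
In particular, $q\le\frac{c+2202}{2c^2}\le\frac1{2(c-2202)}$. Since $\lambda$ is dominant, so is $-\tau$. Apply Lemma~\ref{lem:tests} to $\tau$.

Couple the uniform weighting of $[c]$ with $\widehat w|_U$ and $\widehat w|_V$ by evaluating their quantile functions at one uniformly random point of $(0,1)$. This gives a weighting $\widehat\nu$ of $[c]\times U\times V$ whose support $X$ is linearly ordered by the coordinatewise order. For $x\in X$, let $h(x)$ be its first coordinate. Let $\beta(x)$ be the index of the interval of $\cb$ containing its second coordinate, the intervals being numbered in increasing order. Both maps are nondecreasing. We view each test as a relation on $X$, using the projections to $U$ and $V$ and the constant map to $\{o\}$.

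Let $\cp$ have color set $\mathbb Z_c\times X$ and chains $\{a\}\times X$. A triple $((a_1,x),(a_2,y),(a_3,z))$ is admissible if and only if it obeys the following rules, of which at most one applies.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} If $a_1=a_2\ne a_3$, then $h(x)<h(y)$.
\item\label{R2} If $a_1=a_2=a_3$, then $\beta(x)<\beta(y)$ and $\beta(y)\ge\beta(z)$.
\item\label{R3} If $a_1=a_3$ and $a_2=a_1+j$ with $j\in[M]$, then $(x,z)\in R_j$.
\end{enumerate}
Rules~\ref{R1} and~\ref{R2} give~\ref{P1}, and Lemma~\ref{lem:stable} gives~\ref{P2}. So $\cp$ is a $c$-chain palette.

Let $\mu$ be a weighting of the colors, and let $Q(\mu)$ be the probability that three independent samples form a non-admissible triple. We must show that $\min Q=q$. Let $p_a$ be the weight of chain $a$. Let $w^a$ be the state formed by the marginals of $\mu$ conditioned on this chain; if $p_a=0$, use $\widehat\nu$ as the conditional distribution.

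Two samples from chain $a$ violate~\ref{R1} with some probability $h_a\ge h_0:=\frac12+\frac1{2c}$, and equality holds when $h$ is uniformly distributed. For~\ref{R2}, let $b_i$ be the $w^a$-weight of the $i$th interval of $\cb$, and put $S_i=b_1+\dots+b_i$. Three samples from chain $a$ satisfy~\ref{R2} with probability
\[
\sum_ib_iS_{i-1}S_i=\frac13\sum_i\big(S_i^3-S_{i-1}^3-b_i^3\big)=1-g_0(w^a).
\]
(For $m$ equal weights this is the value $\frac13-\frac1{3m^2}$ that appears in~\cite{ACCYZ}.) Therefore
\begin{equation}\label{eq:Q}
Q(\mu)=\sum_ap_a^2(1-p_a)h_a+\sum_a\sum_{j=0}^Mp_a^2p_{a+j}\,g_j(w^a).
\end{equation}
If every chain has weight $1/c$ and conditional distribution $\widehat\nu$, then $Q(\mu)=q$ by~\eqref{eq:q}.

Now let $\mu$ minimize $Q$, and write $p_a=1/c+\eps_a$. Since $h_a\ge1/2$ and $g_0\ge1/2$, equation~\eqref{eq:Q} gives $\frac12\sum_ap_a^2\le Q(\mu)\le q$. Hence $\|\eps\|^2\le2202/c^2$, and so $p_a\le48/c$ for all $a$. For every $j$, it follows that
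\begin{equation}\label{eq:frame}
\Big|\sum_ap_a^2p_{a+j}-\frac1{c^2}\Big|=\Big|\frac2c\sum_a\eps_a\eps_{a+j}+\sum_a\eps_a^2p_{a+j}\Big|\le\frac{50}c\|\eps\|^2.
\end{equation}
Put $D_a=g(w^a)-\tau\ge0$ and $E_a=\sum_{j=1}^M|\eps_{a+j}-\eps_a|$. By~\eqref{eq:growth},
\begin{align*}
\sum_{j=0}^Mp_a^2p_{a+j}\big(g_j(w^a)-g_j(\widehat w)\big)
&=p_a^3D_a+p_a^2\sum_{j=1}^M(\eps_{a+j}-\eps_a)\big(g_j(w^a)-g_j(\widehat w)\big)\\
&\ge p_a^3D_a-10p_a^2\sqrt{D_a}\,E_a\ \ge\ -25p_aE_a^2.
\end{align*}
The Cauchy--Schwarz inequality gives $\sum_aE_a^2\le4M^2\|\eps\|^2$. Substituting into~\eqref{eq:Q} and then using~\eqref{eq:frame}, we obtain
\begin{align*}
Q(\mu)&\ge h_0\sum_ap_a^2-h_0\sum_ap_a^3+\sum_{j=0}^Mg_j(\widehat w)\sum_ap_a^2p_{a+j}-\frac{4800M^2}c\|\eps\|^2\\
&\ge q+\Big(\frac12-\frac{50(M+2)+4800M^2}c\Big)\|\eps\|^2\ \ge\ q,
\end{align*}
because $M\le2200$ and $c\ge10^{11}$. Thus $\Lambda(\cp)=1-q=\lambda$.
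\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have determined the palette Lagrangians in $[1-10^{-12},1)$ and realized each of them by a single $3$-graph. The proof of Theorem~\ref{thm:criterion} needs large cliques in every palette whose Lagrangian exceeds the target, so it applies only at high densities. It is natural to ask whether this restriction is necessary.

\begin{question}
Does every palette Lagrangian smaller than $1$ belong to $\Piu$?
\end{question}

Theorem~\ref{thm:necessary} holds at all densities. Li and Liu~\cite{LL} proved that every uniform Tur\'an density below $4/27$ is a palette Lagrangian, so all these densities are dominant. In general, however, the supremum in Theorem~\ref{thm:Lam} might not be attained. For this reason our results do not rule out further members of $\Piu$ close to one, such as $1-10^{-13}\sqrt2$.

\begin{question}
Is every member of $\Piu$ a dominant algebraic number?
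\end{question}

A positive answer, together with Theorem~\ref{thm:main}, would determine $\Piu\cap[1-10^{-12},1)$ completely.

\end{document}
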